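\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ld}{\underline{d}_\mu}
\newcommand{\ud}{\overline{d}_\mu}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{Random recurrence rates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marie and Rousseau showed that the annealed recurrence rates of a super-polynomially mixing random dynamical system coincide with the local dimensions of its stationary measure, almost everywhere on the set where the lower dimension is positive. We give a short self-contained proof. It applies Kac's inequality once and the decay of correlations once, and it needs no regularity property of the measure. We also show that the result holds for the first annealed return time without any aperiodicity assumption.
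\end{abstract}

\section{Introduction}

The quantitative study of recurrence (see e.g.\ \cite{B,BS,S}) compares the time an orbit takes to come back within distance $r$ of its starting point $x$ with the measure of the ball $B(x,r)$. Barreira and Saussol \cite{BS} bounded the recurrence rates by the local dimensions. Saussol \cite{S}, and then Rousseau and Saussol \cite{RS}, obtained equality under rapid mixing. Marie and Rousseau \cite{MR} carried this theory over to random dynamical systems. The purpose of this note is to simplify the proof of their main result, which is Theorem~\ref{main} below.

In a random system the orbit $T^k_\omega x$ depends on a realisation $\omega$ of the noise. One can study its return time for a fixed $\omega$ (the \emph{quenched} point of view), or take the expectation of this time over $\omega$ (the \emph{annealed} point of view). The main theorem of \cite{MR} says that the annealed return time to $B(x,r)$ has the same growth exponents as $1/\mu(B(x,r))$, where $\mu$ is the stationary measure.

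The lower bound is the harder half. In \cite{MR} it is derived from the proof of \cite[Theorem~5]{RS}, which has two stages. A first Borel--Cantelli argument excludes returns before time $r^{-\delta}$, for some $\delta>0$. A second one, going back to the long fly lemma of \cite{S}, excludes returns between $r^{-\delta}$ and $\mu(B(x,r))^{-1+\eps}$. Each stage is carried out on a set where three estimates on $\mu$ hold uniformly, one of them being the weak diametric regularity of \cite{BS}. That regularity is used again for the upper bound.

We replace both stages by one estimate. Rather than fix a radius and examine a range of times, we fix a time $k$ and examine the mass of the ball centred at $x$ that reaches $T_\omega^kx$. If these two points were independent, this mass would be at most $t$ with probability at most $t$. Under mixing this remains true, up to a constant factor and a small error, once the radius is slightly enlarged (Lemma~\ref{mixing}). Taking $t=k^{-1-\eps}$ gives the lower bound at all radii at once. For the upper bound we integrate the return time against the weight $\mu(B(x,r))$ (Lemma~\ref{kac}). Weak diametric regularity, the sets of uniformity and the splitting into short and long returns all disappear.

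The ingredients have precedents. Kac's lemma on a net is the method of \cite{BS,RS,MR}, and Lipschitz cut-offs on a net are used in \cite{S,RS}. Recurrence to balls of prescribed mass was introduced by Kirsebom, Kunde and Persson \cite{KKP}, and applied to recurrence rates by Persson \cite{P} and Rodriguez Sponheimer \cite{R}. The statements closest to Lemma~\ref{mixing} are \cite[Theorem~C]{KKP}, for interval maps with decay of correlations for $L^1$ against $BV$, and \cite[Proposition~4.1]{R}, which assumes exponential mixing and uniform power bounds on the measure of balls and of thin annuli. Such hypotheses are not available here. We avoid them by putting the enlargement of the radius into the event to be estimated, and removing it afterwards, point by point, using only the positivity of the lower dimension.

Section~2 fixes the notation, and Section~3 states the quenched and then the annealed results. Section~4 gives an example that is not aperiodic. All proofs are in Section~5, and none of them uses a result from the papers just discussed.

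\section{Random orbits and their return times}

We work in the setting of \cite{MR}. Let $X$ be a compact Riemannian manifold of dimension $D$, with distance $d$. Balls are open, and $B(x,0)=\emptyset$. Let $\vartheta$ be a measure-preserving map of a probability space $(\Omega,\P)$, and let $T_\omega:X\to X$ be maps such that $(\omega,x)\mapsto T_\omega x$ is measurable. Put
\[
T^k_\omega=T_{\vartheta^{k-1}\omega}\circ\dots\circ T_\omega,\qquad S(\omega,x)=(\vartheta\omega,T_\omega x),
\]
so that $S^k(\omega,x)=(\vartheta^k\omega,T_\omega^kx)$. Throughout, $\mu$ is a \emph{stationary} Borel probability measure on $X$, which means that $S$ preserves $\nu=\P\otimes\mu$. We assume neither ergodicity nor independence of the maps.

\begin{definition}
For $r>0$ and an integer $p\ge0$, the \emph{quenched} and \emph{annealed return times} after time $p$ are
\[
\tau^\omega_{r,p}(x)=\inf\{k>p:\ d(x,T^k_\omega x)<r\},\qquad
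\bT_{r,p}(x)=\int_\Omega\tau^\omega_{r,p}(x)\,d\P(\omega).
\]
The \emph{annealed recurrence rates} are
\[
\underline{\bR}(x)=\lim_{p\to\infty}\liminf_{r\to0}\frac{\log\bT_{r,p}(x)}{-\log r},\qquad
\overline{\bR}(x)=\lim_{p\to\infty}\limsup_{r\to0}\frac{\log\bT_{r,p}(x)}{-\log r}.
\]
The \emph{quenched rates} $\underline R^\omega(x)$ and $\overline R^\omega(x)$ are defined in the same way from $\tau^\omega_{r,p}(x)$.
\end{definition}

The limits in $p$ exist by monotonicity. The support of $\mu$ has full measure, and at its points the \emph{local dimensions} are
\[
\ld(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
\ud(x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
They do not change if $B(x,r)$ is replaced by $B(x,cr)$ for a constant $c>0$. We write
\[
X_+=\{x\in\operatorname{supp}\mu:\ \ld(x)>0\}.
\]
The function $(x,r)\mapsto\mu(B(x,r))$ is lower semicontinuous, so all the sets considered below are measurable.

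\begin{definition}
The system has \emph{super-polynomial decay of correlations} if there are numbers $\theta_k>0$, with $k^q\theta_k\to0$ for every $q>0$, such that
\begin{equation}\label{decay}
\left|\int\varphi(x)\psi(T^k_\omega x)\,d\nu(\omega,x)-\int\varphi\,d\mu\int\psi\,d\mu\right|\le\|\varphi\|\,\|\psi\|\,\theta_k
\end{equation}
for all $k\ge1$ and all Lipschitz $\varphi,\psi:X\to\R$. Here $\|\varphi\|=\sup|\varphi|+\operatorname{Lip}(\varphi)$.
\end{definition}

Requiring $\theta_k>0$ is no restriction, since $\theta_k$ can be increased to $\max(\theta_k,e^{-k})$.

\section{Quenched and annealed rates versus local dimension}

\subsection{Along a random orbit}
Mixing enters only through the following statement, which involves no return times.

\begin{theorem}\label{orbit}
Assume super-polynomial decay of correlations and let $\eps>0$. For $\nu$-almost every $(\omega,x)\in\Omega\times X_+$ and all sufficiently large $k$,
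\begin{equation}\label{star}
\mu\bigl(B(x,4d(x,T^k_\omega x))\bigr)>k^{-1-\eps}.
\end{equation}
\end{theorem}

As a by-product we recover the quenched result \cite[Theorem~10]{MR}.

\begin{corollary}\label{quenched}
Assume super-polynomial decay of correlations. Then $\underline R^\omega(x)=\ld(x)$ and $\overline R^\omega(x)=\ud(x)$ for $\nu$-almost every $(\omega,x)\in\Omega\times X_+$.
\end{corollary}

\subsection{After averaging over the noise}
The upper bound holds for every system. We prove it in a quantitative form, which contains \cite[Theorem~17]{MR}.

\begin{theorem}\label{upper}
For $\mu$-almost every $x$, every $p\ge0$ and all sufficiently small $r$,
\begin{equation}\label{up}
\bT_{r,p}(x)\le\frac{(1+|\log r|)^2}{\mu(B(x,r/e))}.
\end{equation}
In particular $\underline{\bR}(x)\le\ld(x)$ and $\overline{\bR}(x)\le\ud(x)$ for $\mu$-almost every $x$.
\end{theorem}

The main theorem is \cite[Theorem~18]{MR}.

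\begin{theorem}[Marie and Rousseau]\label{main}
Assume super-polynomial decay of correlations. Then, for $\mu$-almost every $x$ with $\ld(x)>0$,
\[
\underline{\bR}(x)=\ld(x)\qquad\text{and}\qquad\overline{\bR}(x)=\ud(x).
\]
\end{theorem}

The system is called \emph{random-aperiodic} if, for $\nu$-almost every $(\omega,x)$, we have $T^k_\omega x\ne x$ for all $k\ge1$. Under this additional hypothesis, \cite[Proposition~20]{MR} treats the first return time $\bT_{r,0}$. The hypothesis can be dropped. This fact is not needed for Theorem~\ref{main}.

\begin{prop}\label{first}
Assume super-polynomial decay of correlations. For $\mu$-almost every $x\in X_+$ and every $p\ge0$, including $p=0$,
\[
\liminf_{r\to0}\frac{\log\bT_{r,p}(x)}{-\log r}=\ld(x)\qquad\text{and}\qquad
\limsup_{r\to0}\frac{\log\bT_{r,p}(x)}{-\log r}=\ud(x).
\]
\end{prop}

\section{A lazy doubling map}

Let $X=\R/\Z$. At each step, independently, apply the identity or the map $x\mapsto2x$, each with probability $1/2$. Lebesgue measure is stationary, and $T^k_\omega x=2^Nx$, where $N$ is binomial with parameters $k$ and $1/2$. Given $N$, the correlation of $\varphi$ and $\psi$ is at most $2^{-N}\|\varphi\|\|\psi\|$, because $2^{-N}\sum_{0\le j<2^N}\varphi((y+j)/2^N)$ is a Riemann sum for $\int\varphi$. Averaging over $N$ gives \eqref{decay} with $\theta_k=(3/4)^k$.

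This system is not random-aperiodic: whenever the first map is the identity, $\tau^\omega_{r,0}(x)=1$ for all $x$ and $r$. So the limit in $p$ cannot be removed from the quenched statement. Nevertheless, Proposition~\ref{first} gives
\[
\lim_{r\to0}\frac{\log\bT_{r,0}(x)}{-\log r}=1\qquad\text{for Lebesgue-almost every }x.
\]

\section{Proofs}

We use one geometric fact. There is a constant $C$ such that, for each $0<s\le1$, some finite set $Z_s\subset X$ satisfies
\begin{equation}\label{net}
X=\bigcup_{z\in Z_s}B(z,s),\qquad \#Z_s\le Cs^{-D},\qquad\sum_{z\in Z_s}\mu(B(z,3s))\le C.
\end{equation}
Indeed, let $Z_s$ be a maximal set of points at mutual distances at least $s$. Maximality gives the covering. The balls $B(z,s/2)$ are disjoint, and those with $y\in B(z,3s)$ lie in $B(y,4s)$. A ball of radius $\rho\le4$ has volume comparable to $\rho^D$. This bounds $\#Z_s$, and it bounds by a constant the number of balls $B(z,3s)$ containing any given point $y$, which gives the last inequality.

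We also use Kac's inequality \cite{K}: if a map $U$ preserves a probability measure $\nu$, and $n_A$ is the first return time of $U$ to a measurable set $A$, then $\int_An_A\,d\nu\le1$. (For each $m$, the sets $U^{-(m-j)}(A\cap\{n_A>j\})$, $0\le j\le m$, are disjoint, since they prescribe different last visits to $A$ up to time $m$. Hence $\sum_{j\ge0}\nu(A\cap\{n_A>j\})\le1$.)

\begin{lemma}\label{kac}
For $0<r\le1$ and $p\ge0$,
\[
\int\bT_{r,p}(x)\,\mu(B(x,r))\,d\mu(x)\le C(p+1).
\]
\end{lemma}

\begin{proof}
Let $s=r/2$ and $z\in Z_s$. Let $n_A$ be the first return time of $S^{p+1}$ to $A=\Omega\times B(z,s)$. For $(\omega,x)\in A$ we have $B(z,s)\subset B(x,r)\subset B(z,3s)$, and therefore
\[
\tau^\omega_{r,p}(x)\,\mu(B(x,r))\le(p+1)\,n_A(\omega,x)\,\mu(B(z,3s)).
\]
Integrate over $A$ using Kac's inequality, and sum over $z$ using \eqref{net}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
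Fix $p$. By Lemma~\ref{kac}, the series
\[
\sum_{n\ge1}n^{-2}\,\bT_{e^{-n},p}(x)\,\mu(B(x,e^{-n}))
\]
has finite integral. So, for almost every $x$, its terms are eventually at most $1$. For small $r$ take $n=\lceil|\log r|\rceil$, so that $r/e<e^{-n}\le r$. Then
\[
\bT_{r,p}(x)\le\bT_{e^{-n},p}(x)\le \frac{n^2}{\mu(B(x,r/e))},
\]
which gives \eqref{up}. Taking logarithms and dividing by $-\log r$ bounds the rates.
\end{proof}

\begin{lemma}\label{mixing}
Assume \eqref{decay}. For $k\ge1$, $0<s\le1$ and $0<t<1$, the set
\[
E(k,s,t)=\bigl\{(\omega,x):\ \mu\bigl(B(x,d(x,T^k_\omega x)+3s)\bigr)\le t\bigr\}
\]
satisfies $\nu(E(k,s,t))\le Ct+4Cs^{-D-2}\theta_k$.
\end{lemma}

\begin{proof}
For $z\in Z_s$, let $\rho_z$ be the largest $\rho\ge0$ with $\mu(B(z,\rho))\le t$. It exists because $\rho\mapsto\mu(B(z,\rho))$ is left-continuous and increases from $0$ to $1$. With $h(u)=\min(1,\max(0,u))$, put
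\[
\varphi_z(y)=h\Bigl(\frac{2s-d(z,y)}{s}\Bigr),\qquad\psi_z(y)=h\Bigl(\frac{\rho_z-d(z,y)}{s}\Bigr).
\]
Both functions have norm at most $2/s$. They vanish outside $B(z,2s)$ and $B(z,\rho_z)$ respectively, so $\int\varphi_z\,d\mu\le\mu(B(z,2s))$ and $\int\psi_z\,d\mu\le t$.

Let $(\omega,x)\in E(k,s,t)$ and $y=T^k_\omega x$, and choose $z\in Z_s$ with $d(x,z)<s$. By the triangle inequality,
\[
B(z,d(z,y)+s)\subset B(x,d(x,y)+3s).
\]
The ball on the right has measure at most $t$, so $d(z,y)+s\le\rho_z$. Thus $\varphi_z(x)=\psi_z(y)=1$. It follows from \eqref{decay} that
\[
\nu(E(k,s,t))\le\sum_{z\in Z_s}\int\varphi_z(x)\psi_z(T^k_\omega x)\,d\nu
\le\sum_{z\in Z_s}\bigl(t\,\mu(B(z,2s))+4s^{-2}\theta_k\bigr),
\]
and \eqref{net} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbit}]
Put $s_k=\theta_k^{1/(D+3)}$, which decays faster than every power of $k$. For large $k$, Lemma~\ref{mixing} gives
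\[
\nu(E(k,s_k,k^{-1-\eps}))\le Ck^{-1-\eps}+4Cs_k,
\]
and this is summable. By the Borel--Cantelli lemma, almost every $(\omega,x)$ belongs to only finitely many of these sets. If moreover $x\in X_+$, there is $a>0$ with $\mu(B(x,\rho))\le\rho^a$ for all small $\rho$. Hence, for all large $k$,
\[
\mu\bigl(B(x,d(x,T^k_\omega x)+3s_k)\bigr)>k^{-1-\eps}\ge\mu(B(x,4s_k)).
\]
Comparing the two balls shows that $s_k<d(x,T^k_\omega x)$. The first inequality then gives \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eps>0$, and let $\Omega_p(x)$ be the set of $\omega$ for which \eqref{star} holds for all $k>p$. If $\omega\in\Omega_p(x)$, then \eqref{star} at time $k=\tau^\omega_{r,p}(x)$ gives
\begin{equation}\label{low}
\tau^\omega_{r,p}(x)\ge\mu(B(x,4r))^{-1/(1+\eps)}\qquad\text{for every }r>0.
\end{equation}
(This is trivial if the return time is infinite.) By Theorem~\ref{orbit} and Fubini's theorem, for almost every $x\in X_+$ the sets $\Omega_p(x)$ increase to a set of full probability. So, for large $p$, integrating \eqref{low} over $\Omega_p(x)$ gives
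\[
\bT_{r,p}(x)\ge\tfrac12\,\mu(B(x,4r))^{-1/(1+\eps)}\qquad\text{for every }r>0.
\]
Taking logarithms, we obtain
\[
\underline{\bR}(x)\ge\frac{\ld(x)}{1+\eps}\qquad\text{and}\qquad\overline{\bR}(x)\ge\frac{\ud(x)}{1+\eps}.
\]
Let $\eps\to0$ along a sequence. The reverse inequalities are in Theorem~\ref{upper}.
\end{proof}

The main theorem is now proved. It remains to derive the two complements.

\begin{proof}[Proof of Corollary~\ref{quenched}]
The lower bounds follow from \eqref{low}, which holds for large $p$ at almost every point of $\Omega\times X_+$. For the upper bounds, Lemma~\ref{kac} says that $\int\tau^\omega_{r,p}(x)\mu(B(x,r))\,d\nu\le C(p+1)$. The proof of Theorem~\ref{upper} therefore applies with $\tau^\omega_{r,p}$ and $\nu$ in place of $\bT_{r,p}$ and $d\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{first}]
In view of \eqref{up} and $\bT_{r,0}\le\bT_{r,p}$, only the lower bounds for $p=0$ need proof. Put
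\[
F(x)=\{\omega:\ T^k_\omega x\ne x\text{ for all }k\ge1\},\qquad Y=\{x\in X_+:\ \P(F(x))=0\}.
\]
We first show that $\mu(Y)=0$. The set $W=\{(\omega,x):x\in Y,\ \omega\in F(x)\}$ is $\nu$-null. Since \eqref{star} implies $T^k_\omega x\ne x$, for almost every $(\omega,x)\in\Omega\times Y$ there is a last $k\ge0$ with $T^k_\omega x=x$. For this $k$ we have $S^k(\omega,x)=(\vartheta^k\omega,x)\in W$. Thus $\mu(Y)\le\sum_{k\ge0}\nu(S^{-k}W)=0$.

Now fix $\eps>0$ and a typical $x\in X_+\setminus Y$. Almost every $\omega\in F(x)$ lies in some $\Omega_p(x)$. For such $\omega$ and $p$, we have $\tau^\omega_{r,0}(x)=\tau^\omega_{r,p}(x)$ as soon as $r\le d(x,T^k_\omega x)$ for all $1\le k\le p$, hence for all small $r$. By \eqref{low} and Fatou's lemma,
\[
\liminf_{r\to0}\ \mu(B(x,4r))^{1/(1+\eps)}\,\bT_{r,0}(x)\ge\P(F(x))>0.
\]
Take logarithms and let $\eps\to0$ along a sequence.
\end{proof}

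\begin{remark}
The manifold structure was used only to obtain \eqref{net}. The results therefore hold on every compact metric space with this property. They also hold when $X$ is any Borel subset of $\R^D$. In that case, take for $Z_s$ a net of a bounded Borel set $K\subset X$, restrict the starting point $x$ to $K$ in the two lemmas, and exhaust $X$ by countably many such sets.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BS} L.~Barreira and B.~Saussol, \emph{Hausdorff dimension of measures via Poincar\'e recurrence}, Comm. Math. Phys. 219 (2001), 443--463.

\bibitem{B} M.~Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. 113 (1993), 617--631.

\bibitem{K} M.~Kac, \emph{On the notion of recurrence in discrete stochastic processes}, Bull. Amer. Math. Soc. 53 (1947), 1002--1010.

\bibitem{KKP} M.~Kirsebom, P.~Kunde and T.~Persson, \emph{On shrinking targets and self-returning points}, arXiv:2003.01361.

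\bibitem{MR} P.~Marie and J.~Rousseau, \emph{Recurrence for random dynamical systems}, arXiv:0906.4847. Statement numbers refer to this version.

\bibitem{P} T.~Persson, \emph{A strong Borel--Cantelli lemma for recurrence}, arXiv:2202.07344.

\bibitem{R} A.~Rodriguez Sponheimer, \emph{A recurrence-type strong Borel--Cantelli lemma for Axiom~A diffeomorphisms}, arXiv:2307.12928.

\bibitem{RS} J.~Rousseau and B.~Saussol, \emph{Poincar\'e recurrence for observations}, Trans. Amer. Math. Soc. 362 (2010), 5845--5859; arXiv:0807.0970.

\bibitem{S} B.~Saussol, \emph{Recurrence rate in rapidly mixing dynamical systems}, Discrete Contin. Dyn. Syst. 15 (2006), 259--267.

\end{thebibliography}

\end{document}
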